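# The Median Probability Model and the Optimal Predictive Model with Any Number of Correlated Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbieri, Berger, George and Ročková proved seven "mini-theorems" relating the median probability model (MPM) to the optimal predictive model for two correlated covariates, and reported that these break down with three. We give a necessary and sufficient condition for each of the seven in every dimension. We also determine when an arbitrary model is guaranteed to be optimal by being the MPM. When no least squares coefficient changes sign across submodels, we identify the optimal model itself: it is the support of a nonnegative lasso fit to the model average, with explicit weights and no tuning parameter. For arbitrary data in which $k$ coefficients fail to keep their signs, $2^k$ such fits suffice. Under the strong exponential time hypothesis, no algorithm can improve the base $2$.

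## 1. Introduction

We study when the median probability model is the best single model for prediction, and what should replace it when it is not. Consider the linear model

$$Y\sim\mathcal N_n(X\beta,\sigma^2I),$$

where $X=[x_1,\dots,x_q]$ has full column rank, and put $G=X'X$. A submodel is a subset $S$ of $F=\{1,\dots,q\}$. Its posterior probability is $p_S$, and the inclusion probability of variable $i$ is $\pi_i=\sum_{S\ni i}p_S$. The MPM is $\{i:\pi_i\ge1/2\}$.

As in [2, Section 3], the posterior mean within each model is $s$ times the least squares estimate, for a common $s>0$. The $g$-prior, for instance, gives $s=g/(1+g)$ whether or not $\sigma^2$ is known. Let $\beta^S\in\mathbb R^q$ be this posterior mean, padded with zeros. When future covariates have second moment matrix proportional to $G$, Lemma 1 of [1] shows that the *optimal* models under squared error loss are the minimizers of

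$$R(S)=(\beta^S-\bar\beta)'G(\beta^S-\bar\beta),\qquad \bar\beta=\sum_Sp_S\beta^S.$$

Barbieri and Berger [1] proved that the MPM is optimal for orthogonal designs and for selection among nested models. For all-subsets selection with correlated covariates, the closest result that we know is Theorem 3.1 of Barbieri, Berger, George and Ročková [2]. It divides data with $q=2$ into three cases and lists seven implications, the mini-theorems, that hold in one or more of them. Those authors report three-dimensional counterexamples and leave open how to extend their favorable Case 1. They also make two numerical observations. The MPM tends to err by being too small, and lasso post-processing of $\bar\beta$ in the manner of Hahn and Carvalho [3] sometimes nearly reproduces the optimal model.

We remove the restriction $q=2$ and make the conditions necessary as well as sufficient (Theorems 3.1 and 3.2). Cases 1 and 2 become sign conditions on $G$ and $G^{-1}$. Up to ties, the first says exactly that the MPM always contains the optimal model, and the second that it is always contained in it.

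Both cases belong to the larger class of *sign-stable* data, in which each coefficient has the same sign in all submodels that contain it. On this class a particular lasso selects an optimal model for every posterior, and outside it no weighted lasso does (Theorem 2.1). For the remaining data we give an exact algorithm and a matching conditional lower bound (Theorems 4.1 and 4.2).

Several ingredients come from elsewhere. The representation of models as points is from [1, 2]. Stability of signs across specifications is the theme of Leamer's extreme bounds analysis [7]. In the theory of linear complementarity, sign stability is essentially the $n$-step vector condition of Pang and Chandrasekaran [10], whose geometry was studied by Morris and Lawrence [9]. The passage between complementarity problems and linear programs that we use goes back to Mangasarian [8]. We prove the forms of these ideas that we need.

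Section 2 sets up the geometry and derives the lasso rule. Section 3 extends the mini-theorems, Section 4 treats arbitrary data, and Section 5 discusses the scope of the results. The longer proofs are in two appendices.

## 2. The optimal model when coefficients keep their signs

### 2.1 Geometry and duality

Let $P_S$ be the orthogonal projection onto the span of $X_S$, and define

$$y=sP_FY,\quad z=X'y,\quad \alpha_S=X\beta^S=P_Sy,\quad e_S=y-\alpha_S,\quad \bar\alpha=X\bar\beta,\quad v=2\bar\alpha-y.$$

Since $\|\alpha_S\|^2=\alpha_S'y$, the criterion is an affine function of $\alpha_S$:

$$R(S)=\|\alpha_S-\bar\alpha\|^2=\|\bar\alpha\|^2-\alpha_S'v.\tag{2.1}$$

We write $S+i$ and $S-i$ for adding and deleting a variable. For $i\notin S$, the usual updating formulas are

$$\alpha_{S+i}-\alpha_S=\beta_i^{S+i}(I-P_S)x_i,\qquad \beta_i^{S+i}=\frac{x_i'e_S}{\|(I-P_S)x_i\|^2}.\tag{2.2}$$

The data are *generic* if $\beta_i^S\neq0$ whenever $i\in S$. This holds with probability one, and it makes the points $\alpha_S$ distinct. The data are *oriented* if every $z_i>0$. Generic data can be oriented by changing the signs of columns, which does not affect $R$.

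A *posterior* will mean any probability vector $(p_S)$. For fixed data, each such vector arises from some prior on the models.

**Lemma 2.1 (Duality).** *Let $X^*=XG^{-1}$, keep $y$, and put $p^*_{S^c}=p_S$. Then*

$$G^*=G^{-1},\quad z^*=\beta^F,\quad \alpha^*_{S^c}=e_S,\quad \pi_i^*=1-\pi_i,\quad R^*(S^c)=R(S).$$

*For $i\notin S$, the coefficient of $x_i^*$ in the dual model $S^c$ has the sign of $\beta_i^{S+i}$.*

*Proof.* Since $X'X^*=I$, the columns of $X^*_{S^c}$ span the orthogonal complement of the span of $X_S$ within the span of $X$. Hence $\alpha^*_{S^c}=e_S$ and $\bar\alpha^*=y-\bar\alpha$, and the identities follow. The coefficient of $x_i^*$ in $e_S$ is $x_i'e_S$, so (2.2) gives the last claim. ∎

### 2.2 The three cases in any dimension

**Definition 2.1.** Variable $i$ is *stable* if the numbers $\beta_i^S$, $S\ni i$, are all positive or all negative. The data are *sign-stable* if every variable is stable. For generic data we also define the following cases.

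| Case | Condition |
|---|---|
| 1 | $z_iz_jG_{ij}\le0$ for all $i\ne j$ |
| 2 | $\beta_i^F\beta_j^F(G^{-1})_{ij}\le0$ for all $i\neq j$ |
| 3a | for some $i$, $\ z_i\beta_i^S<0$ for all $S\ni i$ other than $\{i\}$ |
| 3b | for some $i$, $\ \beta_i^F\beta_i^S<0$ for all $S\ni i$ other than $F$ |

Case 1 says that the oriented covariates have nonpositive correlations. Case 2 says that the full-order partial correlations are nonnegative once signs are chosen to make $\beta^F$ positive. This is the Gaussian total positivity condition of [5].

By Lemma 2.1, duality preserves genericity and sign stability. It exchanges Case 1 with Case 2, and Case 3a with Case 3b.

For $q=2$, take oriented unit columns with correlation $r\ne0$ and $z_1\le z_2$. Then $\beta^F$ is a positive multiple of $(z_1-rz_2,\ z_2-rz_1)'$. Case 1 is $r<0$, Case 2 is $0<r<z_1/z_2$, and Cases 3a and 3b are both $r>z_1/z_2$. These are the three cases of [2, Table 1], and sign stability is the union of the first two.

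**Lemma 2.2.** *A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse. Consequently, data in Case 1 or Case 2 are sign-stable.*

*Proof.* Write the matrix as $t(I-N)$, where $t$ is its largest eigenvalue. Then $N$ is entrywise nonnegative and $\|N\|<1$, so the inverse $t^{-1}\sum_{m\ge0}N^m$ is nonnegative. For oriented data in Case 1 this gives $G_{SS}^{-1}z_S>0$ for every nonempty $S$. Case 2 follows by duality. ∎

**Example 2.1.** Suppose that the columns have unit length and $2\sum_{j\neq i}|G_{ij}z_j|<|z_i|$ for all $i$. In the norm $\max_i|b_i|/|z_i|$, the matrix $G_{SS}-I$ has norm below $1/2$. Thus $G_{SS}^{-1}z_S-z_S$ has norm below $1$, and the data are sign-stable. The correlations here may have any pattern of signs.

### 2.3 An exact lasso rule

For oriented data, define

$$\hat b=\arg\min_{b\ge0}\Big\{\|\bar\alpha-Xb\|^2+\sum_{i=1}^qz_ib_i\Big\},\qquad c=G\hat b-\tfrac12X'v.\tag{2.3}$$

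**Theorem 2.1.** *Let the data be generic and oriented.*

1. *If the data are sign-stable, then $S$ is optimal if and only if*
$$\{i:\hat b_i>0\}\subseteq S\subseteq\{i:c_i=0\}.\tag{2.4}$$
*In particular, the support of $\hat b$ is optimal. So is every model that cannot be improved by adding or deleting one variable.*

2. *Conversely, let weights $\lambda_i^\pm\in[0,\infty]$ depend on the data but not on the posterior, with $\infty\cdot0=0$. Suppose that, for every posterior, the support of the minimizer over $\mathbb R^q$ of*
$$\|\bar\alpha-Xb\|^2+\sum_i\big\{\lambda_i^+\max(b_i,0)+\lambda_i^-\max(-b_i,0)\big\}$$
*is optimal. Then the data are sign-stable and $\lambda_i^+=z_i$ for all $i$.*

*Proof.* The solution of (2.3) is characterized by $\hat b\ge0$, $c\ge0$ and $\hat b_ic_i=0$ for all $i$. For every $b\in\mathbb R^q$,

$$\tfrac12v'Xb=z'\hat b-\hat b'(z-Gb)-c'b.\tag{2.5}$$

Substituting $b=\beta^S$ and using (2.1) gives

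$$R(S)=\|\bar\alpha\|^2-2z'\hat b+2\sum_{i\notin S}\hat b_i\,x_i'e_S+2\sum_{i\in S}c_i\beta_i^S.$$

Under sign stability, (2.2) shows that all the factors $x_i'e_S$ and $\beta_i^S$ in these sums are positive. Both sums are therefore nonnegative, and they vanish together exactly under (2.4). The support of $\hat b$ satisfies (2.4), so this describes the minimizers.

Now suppose that no single addition or deletion improves $S$, and define $b$ by $Xb=P_Sv/2$. For $i\notin S$, (2.1) and (2.2) give $x_i'(I-P_S)v\le0$, that is, $(Gb-X'v/2)_i\ge0$. For $i\in S$, they give $x_i'(I-P_{S-i})v\ge0$, that is, $b_i\geq0$. Also $b$ vanishes off $S$, and $Gb-X'v/2$ vanishes on $S$. Hence $b=\hat b$ and (2.4) holds.

For part 2, fix $S$ and $t\in(0,1)$. Put mass $(1-t)/2$ on each of $\emptyset$ and $F$, and additional mass $t$ on $S$. Then $v=t(2\alpha_S-y)$, and

$$R(T)-R(S)=t\|\alpha_T-\alpha_S\|^2.$$

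Thus $S$ is the unique optimal model, and the penalized minimizer $b^{t,S}$ has support $S$.

This minimizer is a proximal map of a closed convex function, so it is continuous in $\bar\alpha$. Taking $S=\emptyset$ shows that it vanishes at $\bar\alpha=y/2$. Hence $b^{t,S}\to0$ as $t\to0$, for every $S$.

For $i\in S$, stationarity says that $2x_i'(\bar\alpha-Xb^{t,S})$ equals $\lambda_i^+$ if $b_i^{t,S}>0$, and equals $-\lambda_i^-$ if $b_i^{t,S}<0$. This quantity tends to $z_i>0$. Therefore $b_i^{t,S}>0$ for small $t$, and $\lambda_i^+=z_i$. The stationarity equations then give $b^{t,S}=t\beta^S/2$, so $\beta_i^S>0$ for all $i\in S$. ∎

The proof of part 1 works for any target vector $\bar\alpha$, a fact we use below. For orthonormal columns, $\hat b_i=z_i\max(\pi_i-1/2,0)$, so the rule reduces to the MPM apart from ties.

**Remark 2.1.** In Case 2 the constraint in (2.3) can be dropped, leaving an ordinary lasso with penalty $\sum_iz_i|b_i|$. To see this, let $O$ be the support of $\hat b$, so that $X\hat b=P_O(\bar\alpha-y/2)$. For $i\notin O$,

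$$x_i'(\bar\alpha-X\hat b)=x_i'(I-P_O)X\bar\beta+\tfrac12x_i'X\beta^O.$$

By Lemma 2.2, both $G$ and $X_{O^c}'(I-P_O)X_{O^c}=[(G^{-1})_{O^cO^c}]^{-1}$ are entrywise nonnegative. The right side is thus nonnegative, which supplies the remaining subgradient inequality. The lasso experiments of [2, Section 4.3] were made in Case 2, and the weights $z_i$ turn the approximate agreement seen there into an exact one.

### 2.4 Recognizing sign stability

Although its definition involves all $2^q$ models, sign stability can be checked with $q$ linear programs. Let

$$\mathcal P=\{b\in\mathbb R^q:\ b\ge0,\ Gb\le z\}.$$

The following is a form of the cube geometry of [9].

**Lemma 2.3.** *Oriented data, generic or not, are sign-stable if and only if there is no pair $i\in F$, $b\in\mathcal P$ with $b_i=(z-Gb)_i=0$. In that case $\mathcal P$ is the convex hull of the $\beta^S$.*

*Proof.* Under sign stability every $\beta^S$ lies in $\mathcal P$. By (2.5), applied with arbitrary $v$, every linear function attains its maximum over $\mathcal P$ at some $\beta^S$. So $\mathcal P$ is their convex hull. The affine function $b_i+(z-Gb)_i$ is positive at every $\beta^S$, and hence on $\mathcal P$.

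Conversely, suppose that there is no such pair. We show by induction that $\beta^S\in\mathcal P$, starting from $\beta^\emptyset=0$. Let $\beta^S\in\mathcal P$ and $j\notin S$. The hypothesis gives $x_j'e_S>0$, so $\beta_j^{S+j}>0$. Both constraints with index $j$ therefore hold on the segment from $\beta^S$ to $\beta^{S+j}$.

For each $i\ne j$, one of the two constraints with index $i$ is an equality along the whole segment. If the segment left $\mathcal P$, the other constraint for some such $i$ would be tight at the exit point, contrary to the hypothesis. So $\beta^{S+j}\in\mathcal P$.

Finally, for $i\in S$ we have $(z-G\beta^S)_i=0$, and the hypothesis gives $\beta_i^S>0$. ∎

## 3. The mini-theorems for any number of covariates

### 3.1 The null and full models

The conclusions of [2, Theorem 3.1] can be written for general $q$ as follows. In the last three, $M$ is either $\emptyset$ or $F$.

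- **(M1)** $\max_i\pi_i\le1/2\ \Rightarrow\ \emptyset$ is optimal.
- **(M2)** $\min_i\pi_i\ge1/2\ \Rightarrow\ F$ is optimal.
- **(M3)** $\min_i\pi_i<1/2\ \Rightarrow\ F$ is not optimal.
- **(M4)** $\max_i\pi_i>1/2\ \Rightarrow\ \emptyset$ is not optimal.
- **(M5)** $p_M>1/2\ \Rightarrow\ M$ is optimal.
- **(M6)** $p_M>1/2\ \Rightarrow\ M^c$ is not optimal.
- **(M7)** $p_M<1/2\ \Rightarrow\ M$ is not optimal.

In (M5)–(M7) we read the probability attached to a model in [2] as its posterior probability. The inequality in (M3) must be strict, because all models tie when $p_\emptyset=p_F=1/2$. We call a statement *valid* for given data if it holds for every posterior.

**Theorem 3.1.** *For any $q$ and any generic data, the following hold.*

1. *(M1) is valid if and only if the data are in Case 1. In that case, for every posterior, every $S$ and every $i\notin S$,*
$$R(S+i)-R(S)\ \ge\ (1-2\pi_i)\,\|\alpha_{S+i}-\alpha_S\|^2.\tag{3.1}$$
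*In particular, every optimal model is contained in the MPM.*

2. *(M2) is valid if and only if the data are in Case 2. In that case (3.1) holds with the inequality reversed. In particular, every optimal model contains $\{i:\pi_i>1/2\}$, and some optimal model contains the MPM.*

3. *(M3) is valid if and only if, for each $i$, some $a$ in the convex hull of $\{e_T:T\neq F\}$ satisfies $a'e_S\ge\mathbb I(i\notin S)\,a'y$ for all $S$. This holds in Cases 1 and 3b. For sign-stable data it is equivalent to $\beta_i^F\beta_j^F(G^{-1})_{ij}\ge0$ for all $i,j$.*

4. *(M4) is valid if and only if, for each $i$, some $a$ in the convex hull of $\{\alpha_T:T\ne\emptyset\}$ satisfies*
$$a'\alpha_S\ge\mathbb I(i\in S)\,a'y\quad\text{for all }S.\tag{3.2}$$
*This holds in Cases 2 and 3a. For sign-stable data it is equivalent to $z_iz_jG_{ij}\ge0$ for all $i,j$.*

5. *For either choice of $M$, (M5) is valid if and only if the data are sign-stable.*

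6. *(M6) is always valid.*

7. *(M7) is valid for $M=\emptyset$ if and only if the data are in Case 3a, and for $M=F$ if and only if they are in Case 3b.*

*Proof.* See Appendix 1.

For $q=2$ this recovers the mini-theorems and shows that none extends to further cases. The three-dimensional counterexamples mentioned in [2] are not displayed there, so we cannot compare formulations. Under the one above, the sixth statement survives in all dimensions.

The equality version of (3.1) is what makes the MPM optimal in the orthogonal and nested settings of [1]. Cases 1 and 2 each retain one half of it. Hence the tendency of the MPM to err by being too small, observed in [2], is a theorem in Case 2. In Case 1 it can err only by being too large.

### 3.2 Intermediate models

One may ask for analogues of (M1), (M2) and (M5) at models other than $\emptyset$ and $F$. They exist only when the design splits into orthogonal blocks.

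**Theorem 3.2.** *Let the data be generic and let $M\subseteq F$.*

1. *$M$ is optimal for every posterior with $p_M>1/2$ if and only if the data are sign-stable and $X_M'X_{M^c}=0$.*
2. *$M$ is optimal whenever it is the MPM if and only if $X_M'X_{M^c}=0$, the regression on $X_M$ is in Case 2, and the regression on $X_{M^c}$ is in Case 1.*

*Conditions involving an empty block are vacuous.*

*Proof.* See Appendix 1.

**Corollary 3.1.** *For generic data, the MPM is optimal for every posterior if and only if $G$ is diagonal.*

*Proof.* Necessity follows by taking $M=\{i\}$ for each $i$. For sufficiency, a diagonal block is in both Case 1 and Case 2. ∎

The sufficiency is the theorem of [1]. The corollary shows that its orthogonality assumption cannot be weakened, even for a single generic response.

## 4. The optimal model for arbitrary data

We now drop all conditions on signs, including genericity. Let $k$ be the number of unstable variables. For running times, the input is a rational triple $(G,z,\bar\beta)$ of total bit length $L$. We use the fact that convex quadratic programs with rational data, including linear programs, can be solved exactly in polynomial time [6].

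**Theorem 4.1.** *For any data and any posterior, an optimal model can be found by solving at most $2^k$ problems of the form (2.3). The total time is $2^kL^{O(1)}$, and the unstable variables need not be known in advance.*

*Proof.* For $A\subseteq B$, call $\{S:A\subseteq S\subseteq B\}$ a *face*, and call the variables in $B\setminus A$ *free*. On this face, $\alpha_S-\alpha_A$ is the projection of $y$ onto the columns $(I-P_A)x_i$, $i\in S\setminus A$, and its coefficients are the $\beta_i^S$. Minimizing $R$ over the face is therefore a problem of the original form, with target $\bar\alpha-\alpha_A$.

Call the face stable if this reduced problem is sign-stable. A zero entry in its vector $z$ makes it unstable. Otherwise we orient it and apply Lemma 2.3, so stability is decidable in polynomial time. A stable face is solved by Theorem 2.1.

In an unstable face we can find an unstable free variable in polynomial time. Choose a free $j$ and test the two halves obtained by including and excluding it. If one half is unstable, continue inside that half. If both are stable, compare the sign of each other free variable in the two halves. A variable whose signs differ is unstable, and if there is none, then $j$ is unstable. This takes at most $q$ rounds.

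Starting from the set of all models, split every unstable face on a variable found in this way. Each path in the resulting tree uses distinct unstable variables, so there are at most $2^k$ leaves. Solve each leaf and return the best answer. ∎

The ideal conclusion would be a polynomial-time rule for all data, along with easily checked conditions for all seven mini-theorems. Such conditions exist for (M1), (M2), (M5) and (M6), by Theorem 3.1 and Lemma 2.3. The next result rules out the rest under standard assumptions.

The strong exponential time hypothesis (SETH), which originates in [4], asserts that for every $\delta>0$ there is an $r$ such that $r$-SAT on $m$ variables cannot be solved in time $(2-\delta)^mm^{O(1)}$.

**Theorem 4.2.**

1. *Finding an optimal model is NP-hard. Under SETH, there is no $\delta>0$ for which it can be done in time $(2-\delta)^kL^{O(1)}$. For any fixed $\eta>0$, both assertions hold even for generic data with unit columns and $\|G-I\|\le\eta$.*
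2. *For each of (M3), (M4) and the two forms of (M7), deciding validity from generic data $(G,z)$ is coNP-hard.*

*Proof.* See Appendix 2.

## 5. Discussion

The results give three levels of guarantee. Orthogonality is exactly what makes the MPM optimal for all model priors. Cases 1 and 2 are exactly what make it an upper or a lower bound for the optimal model. Sign stability is exactly what allows a single lasso fit to replace it. That fit needs only the posterior mean, which, like the inclusion probabilities, is a vector of $q$ posterior expectations.

There are limits to these conclusions. The necessity statements range over all priors on the model space, so they are compatible with the good performance under the uniform prior found in [2]. We have assumed a common shrinkage factor, which mixtures of $g$-priors do not generally provide. The running times exclude the cost of computing $\bar\beta$. Finally, $k$ may be close to $q$ when many covariates are noise, and Theorem 4.1 then offers little gain over enumeration.

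## Appendix 1: Proofs of Theorems 3.1 and 3.2

### Proof of Theorem 3.1

Orient the data. By Lemma 2.1, part 2 follows from part 1, part 3 follows from part 4, and in parts 5–7 it suffices to treat $M=\emptyset$. From (2.1),

$$R(T)-R(\emptyset)=\alpha_T'(y-2\bar\alpha)=(2p_\emptyset-1)\|\alpha_T\|^2+2\sum_{S\ne\emptyset}p_S\,\alpha_T'e_S.\tag{A.1}$$

**Part 1.** Assume Case 1, fix $i\notin S$, and let $u=(I-P_S)x_i$. Then $u=x_i+X_Sh$, where $h=-G_{SS}^{-1}G_{Si}\ge0$ by Lemma 2.2. We claim that

$$u'\alpha_T\le\mathbb I(i\in T)\,u'y\quad\text{for every }T.\tag{A.2}$$

Sign stability gives $x_j'e_T\ge0$ for all $j$. Hence $u'e_T\ge0$, which proves (A.2) when $i\in T$.

Next, $u'x_j=0$ for $j\in S$. For $j\notin S+i$, the number $u'x_j$ is a nonnegative combination of off-diagonal entries of $G$, so it is nonpositive. Since $\beta^T\ge0$, this proves (A.2) when $i\notin T$.

Averaging (A.2) gives $u'\bar\alpha\le\pi_iu'y$. Therefore

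$$R(S+i)-R(S)=\beta_i^{S+i}u'(y-2\bar\alpha)\ge(1-2\pi_i)\beta_i^{S+i}u'y=(1-2\pi_i)\|\alpha_{S+i}-\alpha_S\|^2.$$

Deleting a variable with $\pi_i\le1/2$ thus never increases $R$, and it strictly decreases $R$ when $\pi_i<1/2$. This proves (M1) and the containment.

If Case 1 fails, then $\alpha_{\{i\}}'\alpha_{\{j\}}>0$ for some $i\ne j$. With mass $1/2$ on each of $\{i\}$ and $\{j\}$,

$$R(\{i\})-R(\emptyset)=-\alpha_{\{i\}}'\alpha_{\{j\}}<0.$$

Moving a little mass from both models to $\emptyset$ preserves this inequality and makes every inclusion probability smaller than $1/2$. So (M1) fails.

**Part 5.** Under sign stability, $\alpha_T'e_S=\sum_j\beta_j^Tx_j'e_S\ge0$ for all $S$ and $T$, so (A.1) gives (M5).

Otherwise, (2.2) provides $i$ and a nonempty $S$ with $x_i'e_S<0$. Put mass slightly above $1/2$ on $\emptyset$ and the rest on $S$. Then (A.1) is negative for $T=\{i\}$.

**Part 6.** Take $T=F$ in (A.1) and use $\alpha_F'e_S=\|e_S\|^2\geq0$.

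**A minimax step for parts 7 and 4.** Let $\Delta$ be a compact convex set of posteriors on which $\min_{T\ne\emptyset}R(T)\le R(\emptyset)$. The differences (A.1) are affine in the posterior. The minimax theorem therefore gives a probability vector $\mu$ on nonempty models such that $a=\sum_T\mu_T\alpha_T$ satisfies

$$a'y\le2a'\bar\alpha\quad\text{for every posterior in }\Delta.\tag{A.3}$$

Every convex combination of this form has $a'y=\sum_T\mu_T\|\alpha_T\|^2>0$.

**Part 7.** By (2.2), Case 3a with variable $i$ is equivalent to $\alpha_{\{i\}}'e_S\le0$ for all nonempty $S$. If this holds and $p_\emptyset<1/2$, then (A.1) is negative for $T=\{i\}$.

Conversely, suppose (M7) is valid. By continuity, (A.3) applies to $\Delta=\{p_\emptyset\le1/2\}$. Mass $1/2$ on each of $\emptyset$ and $S$ gives

$$a'y\le a'\alpha_S\quad\text{for all }S\ne\emptyset.\tag{A.4}$$

Averaging over $S$ with weights $\mu$ yields $\sum_T\mu_T\|\alpha_T\|^2\le\|a\|^2$. By strict convexity, $\mu$ is concentrated on one model $T$.

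For $i\in T$, taking $S=\{i\}$ in (A.4) gives $\|\alpha_T\|^2\le\|\alpha_{\{i\}}\|^2$. Since $\alpha_{\{i\}}$ is a projection of $\alpha_T$, the two points coincide, and $T=\{i\}$. Now (A.4) is Case 3a.

**Part 4.** If (3.2) holds for $a=\sum_T\mu_T\alpha_T$ and $\pi_i>1/2$, then

$$\sum_T\mu_T\{R(T)-R(\emptyset)\}=a'(y-2\bar\alpha)\le(1-2\pi_i)a'y<0,$$

so $\emptyset$ is not optimal.

Conversely, if (M4) is valid, then (A.3) applies by continuity to $\Delta=\{\pi_i\ge1/2\}$. Mass $1/2$ on each of $S$ and $F$ gives $a'\alpha_S\ge0$ for every $S$. For $S\ni i$, mass $1/2$ on each of $S$ and $\emptyset$ gives $a'\alpha_S\ge a'y$. Together these are (3.2).

Suppose now that the data are sign-stable. If $G$ is entrywise nonnegative, then $a=\alpha_{\{i\}}$ satisfies (3.2). Conversely, any $a$ as in (3.2) is a nonnegative combination of the columns, and $S=\{i\}$ gives $a'e_{\{i\}}\le0$. Since $x_i'e_{\{i\}}=0$ and $x_j'e_{\{i\}}>0$ for $j\ne i$, the vector $a$ is a positive multiple of $x_i$. Taking $S=\{j\}$ then gives $G_{ij}\ge0$.

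In Case 2 the data are sign-stable, so $\beta^F>0$, and Lemma 2.2 applied to $G^{-1}$ shows that $G$ is nonnegative. In Case 3a, (M4) follows from part 7, because $\pi_i>1/2$ implies $p_\emptyset<1/2$. ∎

### Proof of Theorem 3.2

A model with $p_M>1/2$ is the MPM. So either guarantee implies that $M$ is optimal whenever $p_M>1/2$. We first show that this forces $X_M'X_{M^c}=0$.

By continuity, $M$ is optimal under mass $1/2$ on each of $M$ and $S$. Computing $R(T)-R(M)$ for this posterior gives

$$(\alpha_T-\alpha_M)'(\alpha_T-\alpha_S)\ge0\quad\text{for all }S,T.\tag{A.5}$$

Fix $i\in M$ and $j\notin M$. Put $A=M-i$ and

$$a=\alpha_M-\alpha_A,\qquad b=\alpha_{A+j}-\alpha_A,\qquad f=\alpha_{M+j}-\alpha_A,\qquad t=a'b.$$

The vectors $a$ and $b$ are nonzero multiples of $(I-P_A)x_i$ and $(I-P_A)x_j$. The vector $f$ lies in their span, with $a'f=\|a\|^2$ and $b'f=\|b\|^2$. Writing $D=\|a\|^2\|b\|^2-t^2>0$, we obtain

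$$f=\frac{\|b\|^2(\|a\|^2-t)\,a+\|a\|^2(\|b\|^2-t)\,b}{D}.$$

Both coefficients are nonzero by genericity.

Apply (A.5) with $(T,S)$ equal to $(A,A+j)$, $(A+j,A)$ and $(A+j,M+j)$. This gives $t\ge0$, $\|b\|^2\ge t$ and $\|a\|^2\ge t$, and the last two inequalities are strict by the preceding remark. The choice $(M+j,A+j)$ gives

$$0\le(f-a)'(f-b)=-\frac{t(\|a\|^2-t)(\|b\|^2-t)}{D}.$$

Hence $t=0$, so $x_j$ is orthogonal to $(I-P_{M-i})x_i$. As $i$ ranges over $M$, these vectors are nonzero multiples of the dual basis of the columns of $X_M$. Thus $X_M'x_j=0$.

Given this orthogonality, $\alpha_S=\alpha_{S\cap M}+\alpha_{S\setminus M}$ and

$$R(S)=R_1(S\cap M)+R_2(S\setminus M),$$

where $R_1$ and $R_2$ are the criteria for the two blocks under their marginal posteriors. So $M$ is optimal exactly when the full model is optimal in the first block and the null model is optimal in the second. Also, the data are sign-stable exactly when both blocks are.

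Sufficiency now follows from parts 1, 2 and 5 of Theorem 3.1. For necessity, take the counterexample constructed there in a block whose condition fails. In the other block, put all the mass on the restriction of $M$. ∎

## Appendix 2: Proof of Theorem 4.2

### A common construction

Take variables $\{0\}\cup U\cup J$, a rational matrix $(B_{ji})_{j\in J,i\in U}$, rational numbers $d_l$ for $l\in U\cup J$, and a rational $\kappa>0$. Let the integer $K\ge2$ bound $q$ and the absolute values of all these numbers. We may assume that $\eta\le1/40$ is rational. Put $\epsilon=\eta K^{-5}$.

Let $G$ be symmetric with unit diagonal. For $i\in U$ and $j\in J$, set

$$G_{ij}=-\epsilon B_{ji},\quad G_{0i}=\epsilon,\quad G_{0j}=\epsilon^2d_j,\qquad z_i=\epsilon d_i,\quad z_j=1,\quad z_0=\epsilon^2\kappa.$$

All other off-diagonal entries are zero. Then $G=I-\epsilon H$, where $H$ has absolute row sums at most $K^2$. So $\|G-I\|\le\eta$ and $G$ is positive definite. In particular, $(G,z)$ arises from some design and response.

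On the coordinates in $S$, the Neumann series gives

$$\|\beta^S-z_S\|_\infty\le2\epsilon K^2<1,\qquad \|\beta^S-z_S-\epsilon H_{SS}z_S\|_\infty\le2\epsilon^2K^4.$$

The first bound shows that every variable in $J$ is stable, so $k\le|U|+1$.

For $S\not\ni0$, define

$$f(S)=\sum_{l\in S}d_l+\sum_{j\in S\cap J}\sum_{i\in S\cap U}B_{ji}.$$

Since $x_0'\alpha_S=\epsilon\sum_{i\in S\cap U}\beta_i^S+\epsilon^2\sum_{j\in S\cap J}d_j\beta_j^S$, the two bounds give

$$|x_0'\alpha_S-\epsilon^2f(S)|\le2\epsilon^3K^5+2\epsilon^3K^4<\epsilon^2/10\qquad(0\notin S).\tag{A.6}$$

For $S\ni0$ we have $x_0'\alpha_S=z_0$.

These data can be made generic by adding $(\tau,\tau^2,\dots,\tau^q)'$ to $z$. Each $\beta_i^S$, $i\in S$, then becomes a nonzero polynomial in $\tau$ with rational coefficients of polynomial bit length. It is therefore nonzero at $\tau=2^{-N}$ for a sufficiently large, polynomially bounded $N$. The arguments below rest on strict inequalities between rationals of polynomial bit length, and such an $N$ also preserves these. We suppress the perturbation from the notation.

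### Proof of part 1

Take an $r$-CNF formula with $m$ variables and $C$ clauses. Let $U$ index its variables. Let $J$ index the pairs consisting of a clause and an assignment to that clause's variables which satisfies it. For fixed $r$, the size of $J$ is polynomial in $m$.

For $u\in\{0,1\}^U$, let $\ell_j(u)$ be $1$ minus the number of disagreements between $u$ and the partial assignment $j$. This function is affine, and we define $d_j$ and $B_{ji}$ by

$$\ell_j(u)=d_j+\sum_{i\in U}B_{ji}u_i.$$

Set $d_i=0$ for $i\in U$, and $\kappa=C-1/2$.

If $u$ is the indicator of $S\cap U$, then $f(S)=\sum_{j\in S\cap J}\ell_j(u)$. Its maximum over $S\cap J$ is $\sum_j\max\{\ell_j(u),0\}$, which is the number of clauses satisfied by $u$. Thus $\max f=C$ if the formula is satisfiable, and $\max f\le C-1$ otherwise.

Put posterior mass $1/2$ on each of $\{0\}$ and $F$. Then $\bar\beta$ is computable in polynomial time and $v=z_0x_0$. By (2.1), the optimal models are those that maximize $x_0'\alpha_S$.

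By (A.6), every optimal model omits variable $0$ if the formula is satisfiable, and every optimal model contains it otherwise. Taking $r=3$ proves NP-hardness. Since $k\le m+1$, an algorithm with running time $(2-\delta)^kL^{O(1)}$ would solve $r$-SAT in time $(2-\delta)^mm^{O(1)}$ for every fixed $r$, contradicting SETH.

### Proof of part 2

Take a graph on $m$ vertices and an integer $h$ with $2\le h\le m$. Define $A_{ii}=m^3$, with $A_{ij}=1$ on edges and $A_{ij}=-m^2$ on non-edges. This matrix is positive semidefinite by diagonal dominance.

For the indicator $u$ of a clique, $u'Au=(m^3+|u|-1)|u|$. For the indicator of any other nonempty set, $u'Au<m^3|u|$.

Let $U$ and $J$ be two copies of the vertex set, and put

$$B=-A,\qquad d_l=\theta=\tfrac12\big(m^3+h-\tfrac32\big),\qquad\kappa=\tfrac18.$$

If $u$ and $w$ are the indicators of $S\cap U$ and $S\cap J$, then $f(S)=\theta(|u|+|w|)-w'Au$.

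*Suppose there is no clique of size $h$.* Since $2w'Au\le u'Au+w'Aw$, we have $f(S)\ge|S|/4$. By (A.6), $x_0'\alpha_S>z_0$ for every nonempty $S\not\ni0$. The data are in Case 3a, so (M4) and the null-model form of (M7) are valid.

*Suppose there is such a clique.* Let $S_0$ consist of its two copies. Then $f(S_0)=-h/2$, so $x_0'\alpha_{S_0}<0$. We show that (3.2) cannot hold with $i=0$.

For $T\notin\{\emptyset,\{0\}\}$, we have $\|\alpha_T\|\ge\max_{l\in T}|z_l|>z_0$. Hence

$$\alpha_T'e_{\{0\}}=\|\alpha_T\|^2-z_0x_0'\alpha_T\ge\|\alpha_T\|(\|\alpha_T\|-z_0)>0.$$

Condition (3.2) at $S=\{0\}$ says that $a'e_{\{0\}}\le0$, which therefore forces $a=\alpha_{\{0\}}$. But then $a'\alpha_{S_0}<0$, violating (3.2). So (M4) is invalid, and so is the null-model form of (M7), which implies it.

Each of these two statements is thus valid exactly when the graph has no clique of size $h$, a coNP-complete property. Passing to $(G^{-1},\beta^F)$ by Lemma 2.1 gives the result for (M3) and for the full-model form of (M7). ∎
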